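\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\def\F{\mathbb F}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Mat{\mathrm{Mat}}
\def\Hom{\mathrm{Hom}}
\def\diag{\mathrm{diag}}
\def\B{\mathrm{B}}
\def\Bcal{\mathcal B}
\def\Ccal{\mathcal C}
\def\Dcal{\mathcal D}
\def\Qcal{\mathcal Q}
\def\X{\mathbf X}
\def\U{\mathbf U}
\def\A{\mathbf A}
\newcommand{\bmt}[1]{\begin{bmatrix}#1\end{bmatrix}}

\begin{document}

\title[The socle of the polynomial algebra]{The socle of the polynomial algebra as a module over the finite general linear group}
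\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all simple $\GL_n(\F_q)$-submodules of $\F_q[x_1,\ldots,x_n]$, for every $n$ and $q$. The covariants with values in any simple module form a free module over the Dickson algebra, and a basis is obtained by evaluating the representation on the Moore matrix. The degrees of this basis are given by the formal character at $(t,t^q,\ldots,t^{q^{n-1}})$. For representations with small weights we also construct a basis for the covariants modulo Frobenius powers, using the operator $\delta$ of Ha, Hai and Nghia. This determines the corresponding simple quotients of the polynomial algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

When a finite complex reflection group acts on a polynomial ring, the copies of an irreducible representation form a free module over the invariants, and one polynomial, the fake degree, records where they occur. The group $\GL_n(\F_q)$ is a reflection group as well, and its action on $\F_q[x_1,\ldots,x_n]$ has long been studied in invariant theory and algebraic topology. Here, however, the action is not semisimple. Submodules, quotients and composition factors lead to different questions, and no general principle guarantees freeness. This paper is about the question which contains the computation of the invariants as its first case.

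\begin{problem}
Given a simple $\GL_n(\F_q)$-module $L$, find the multiplicity of $L$ in the socle of each homogeneous component of $\F_q[x_1,\ldots,x_n]$, and construct all embeddings of $L$.
\end{problem}

Dickson \cite{Dickson} treated the one-dimensional modules, and M\`ui's invariants \cite{Mui} give the exterior powers. Glover \cite{Glover} studied $\GL_2(\F_p)$. The Steinberg module was handled by Kuhn and Mitchell \cite{KM}. For an arbitrary simple module over a prime field, Minh and Tri \cite{MT} found the first degree in which it is a submodule, extending work of Schwartz and Tri for $p=2$. Karagueuzian and Symonds \cite{KS} proved that only finitely many indecomposable summands occur, but their theorem does not identify the socle. Composition factors are the subject of \cite{CK,CW,WW}. For modular covariants in general see \cite{BC,HS} and the recent paper \cite{Elmer}. To our knowledge the Problem has remained open beyond these cases. We solve it for all $n$, $q$ and $L$.

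Our starting point is the proof by Ha, Hai and Nghia \cite{HHN} of the Lewis--Reiner--Stanton conjecture \cite{LRS} for the Borel subgroup. They build invariants from invariants of lower rank by means of an operator $\delta$, a quotient of Moore determinants. They control these invariants through their lowest part in one variable, which is a $q$-th power of an invariant of lower rank. We apply this method to functions with values in a representation. What makes it work is that a restricted representation admits no cancellation with $q$-th powers as coefficients (Lemma \ref{key}).

To state the results, let $q$ be a power of a prime $p$, and put
\[
G=\GL_n(\F_q),\qquad S=\F_q[x_1,\ldots,x_n],\qquad \Qcal_m(n)=S/(x_1^{q^m},\ldots,x_n^{q^m}).
\]
The action is given by $\sigma x_j=\sum_i\sigma_{ij}x_i$. The Dickson invariants $Q_{k,i}$ are defined by
\begin{equation}\label{fund}
V(x_1,\ldots,x_k;X)=\prod_{a\in\F_q^k}(X+a_1x_1+\cdots+a_kx_k)=\sum_{i=0}^k(-1)^{k-i}Q_{k,i}X^{q^i}.
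\end{equation}
Thus $Q_{k,k}=1$ and $\deg Q_{k,i}=q^k-q^i$. By Dickson's theorem, $\Dcal_k=\F_q[Q_{k,0},\ldots,Q_{k,k-1}]$ is a polynomial algebra, and $S^G=\Dcal_n$. The \emph{Moore matrix} is
\[
\X=\X_n=\bigl(x_i^{q^{j-1}}\bigr)_{1\le i,j\le n}.
\]
Its determinant $\Delta$ is a product of pairwise non-proportional linear forms, one of which is $x_n$, and $Q_{n,0}=\Delta^{q-1}$.

A \emph{polynomial representation} is a finite dimensional $\F_q$-space $M$ with a homomorphism $\rho\colon\Mat_n\to\mathrm{End}(M)$ of monoid schemes. So $\rho(A)$ is defined for any matrix $A$ over any commutative $\F_q$-algebra. Such an $M$ is the sum of its weight spaces $M_\mu$, and its character is $\chi_M(y_1,\ldots,y_n)=\sum_\mu(\dim M_\mu)y^\mu$. For a partition $\lambda$ with at most $n$ parts, let $H^0(\lambda)$ be the dual Weyl module, whose character is the Schur polynomial $s_\lambda$. Let $L(\lambda)$ be its simple socle, with character $\chi_\lambda$. By Steinberg's theorem \cite{Steinberg}, the simple $\F_qG$-modules are absolutely simple, and they are the $L(\lambda)$ with $\lambda$ in
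\[
\Lambda=\{\lambda\mid 0\le\lambda_i-\lambda_{i+1}\le q-1\ \text{ for } i<n,\quad 0\le\lambda_n\le q-2\}.
\]

\begin{definition}
Let $M$ be a polynomial representation and let $x$ be the column $(x_1,\ldots,x_n)^T$. The module of \emph{covariants} is
\[
\Ccal(M)=\{F\in S\otimes M\mid F(\sigma x)=\rho(\sigma)F(x)\ \text{ for all }\sigma\in G\}.
\]
The same condition in $\Qcal_m(n)\otimes M$ defines $\Ccal_m(M)$. The operator $Y\colon\Dcal_n\otimes M\to\Ccal(M)$ is given by
\[
Y(h)=\rho(\X)\,h.
\]
\end{definition}

We will see that $\Ccal(L(\lambda))\cong\Hom_G(L(\lambda),S)$. The following theorem is therefore the solution of the Problem.

\begin{thm}\label{main}
Let $\lambda\in\Lambda$ and let $M$ be a subrepresentation of $H^0(\lambda)$, for example $M=L(\lambda)$. Then $Y\colon\Dcal_n\otimes M\to\Ccal(M)$ is an isomorphism.
\end{thm}

\begin{cor}\label{socle}
The socle of the $G$-module $S$ is a free $\Dcal_n$-module. A basis consists of the matrix coefficients of the $L(\lambda)$, $\lambda\in\Lambda$, evaluated at $\X$. For every $\lambda\in\Lambda$,
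\[
\sum_{d\ge0}\dim\Hom_G(L(\lambda),S_d)\,t^d=\frac{\chi_\lambda(t,t^q,\ldots,t^{q^{n-1}})}{\prod_{i=0}^{n-1}(1-t^{q^n-q^i})}.
\]
\end{cor}

The characters $\chi_\lambda$ are not known in closed form in general, but they cannot be avoided here. The numerator takes the value $\dim L(\lambda)$ at $t=1$, and when $\lambda_1<q$ it determines $\chi_\lambda$.

Our second theorem concerns $\Qcal_m(n)$, where there are covariants that do not come from $S$. To construct them we use the iterates of the operator $\delta=\delta_{k+1;m}$ of \cite{HHN}. By \cite[Proposition 2.1]{HHN}, for $g\in\Dcal_k$ and $k\le n$,
\begin{equation}\label{delta}
\delta_{k+1;m}^{\,n-k}(g)=\sum_{J\subset\{1,\ldots,n\},\ |J|=k}\ g(x_J)\prod_{i\notin J}\frac{x_i^{q^m}}{V(x_J;x_i)},
\end{equation}
and the reader may take this as a definition. For $k\le m$, division by the monic polynomial \eqref{fund} defines elements $r_{k,i}\in\Dcal_k$ with
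\begin{equation}\label{rem}
X^{q^m}\equiv\sum_{i=0}^{k-1}r_{k,i}X^{q^i}\pmod{V(x_1,\ldots,x_k;X)}.
\end{equation}
Choose a homogeneous subset $\Gamma_k\subset\Dcal_k$ which gives a basis of $\Dcal_k/(r_{k,0},\ldots,r_{k,k-1})$.

\begin{definition}
A polynomial representation $M$ is \emph{small} if every entry of every weight of $M$ is less than $q-q/p$. Let $M^{[k]}$ be the sum of the $M_\mu$ with $\mu_{k+1}=\cdots=\mu_n=0$. Let $\Bcal_m(M)$ be the family
\[
\delta_{k+1;m}^{\,n-k}(g)\cdot Y(v),\qquad 0\le k\le\min(m,n),\quad g\in\Gamma_k,
\]
where $v$ runs over a basis of weight vectors of $M^{[k]}$.
\end{definition}

\begin{thm}\label{trunc}
If $M$ is small, then $\Bcal_m(M)$ is a basis of $\Ccal_m(M)$ for all $m\ge0$.
\end{thm}

Recall from \cite{RS} the $(q,t)$-binomial coefficient $\bmt{m\\k}_{q,t}=\prod_{i=0}^{k-1}(1-t^{q^m-q^i})/(1-t^{q^k-q^i})$.

\begin{cor}\label{head}
If $\lambda_1<q-q/p$, then
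\begin{align*}
\sum_d\dim\Hom_G(L(\lambda),\Qcal_m(n)_d)\,t^d&=\sum_{k=0}^{\min(m,n)}t^{(n-k)(q^m-q^k)}\bmt{m\\k}_{q,t}\chi_\lambda(t,t^q,\ldots,t^{q^{k-1}},0,\ldots,0),\\
\sum_d\dim\Hom_G(S_d,L(\lambda)^*)\,t^d&=\sum_{k=0}^{n}t^{n(q^k-1)}\,\frac{\chi_\lambda(t^{-1},t^{-q},\ldots,t^{-q^{k-1}},0,\ldots,0)}{\prod_{i=0}^{k-1}(1-t^{q^k-q^i})}.
\end{align*}
\end{cor}

For $\lambda=0$ these are the two formulas for $\GL_n$ conjectured in \cite{LRS}, and a basis of the above shape was proposed in \cite[\S8]{HHN}. That case has since been established (see the account in \cite[\S2.1]{Hoang}), and only the case of nontrivial coefficients is claimed as new. Unlike Theorem \ref{main}, Theorem \ref{trunc} does not cover all simple modules. Its hypothesis cannot be dropped, and the bound is sharp when $q=p$ (see \S\ref{questions}).

The examples below illustrate Corollary \ref{socle}. The first two recover known results.

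\begin{example}
The weight of lowest degree in $L(\lambda)$ is $\lambda$ itself. Hence $L(\lambda)$ first occurs as a submodule in degree $\sum_j\lambda_jq^{j-1}$, with multiplicity one. For $q=p$ this is the theorem of \cite{MT}.
\end{example}

\begin{example}
The Steinberg module has $\lambda=(q-1)(n-1,\ldots,1,0)$ and $\chi_\lambda=\prod_{i<j}(y_i^q-y_j^q)/(y_i-y_j)$. At $y_i=t^{q^{i-1}}$ the product telescopes, and we obtain the series of \cite{KM}:
\[
t^{\sum_{i=1}^{n-1}(q^i-1)}\Big/\prod_{i=1}^n(1-t^{q^i-1}).
\]
\end{example}

\begin{example}
For $\GL_3(\F_3)$, the module $L(2,1,0)$ has dimension $7$. Its weights are $(1,1,1)$ and the permutations of $(2,1,0)$. Its occurrences as a submodule of $\F_3[x_1,x_2,x_3]$ are counted by
\[
\frac{t^5+t^7+t^{11}+t^{13}+t^{15}+t^{19}+t^{21}}{(1-t^{18})(1-t^{24})(1-t^{26})}.
\]
\end{example}

Two other earlier ideas should be credited. Evaluating a simple functor on the span of $x,x^q,x^{q^2},\ldots$ is familiar from the theory of unstable modules \cite{FS,Kuhn3}, where $n$ is unbounded and the Dickson algebra does not appear. Testing a family of covariants along the reflecting hyperplanes is the principle behind the freeness criteria of \cite{BC,HS}.

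The paper is organized as follows. In \S\ref{opY} we collect the properties of $Y$ and of restricted weights. In \S\ref{indiv} we show that $Y$ creates no new divisibility by $x_n$, and Theorem \ref{main} is deduced in \S\ref{proofmain}. The linear independence of $\Bcal_m(M)$ is proved in \S\ref{opdelta}, and the proof of Theorem \ref{trunc} is completed in \S\ref{prooftrunc}. The corollaries are derived in \S\ref{Hilbert}, and the last section discusses what remains open.

\section{The operator $Y$}\label{opY}

In this section, we fix notation and record the facts about representations that will be needed. Our reference is \cite[II.2--II.3]{Jantzen}.

For $\sigma\in G$ and a scalar $t$ we have
\[
\X(\sigma x)=\sigma\X(x),\qquad \X(tx)=\X(x)\,\diag(t,t^q,\ldots,t^{q^{n-1}}).
\]
The first identity shows that $Y$ takes values in $\Ccal(M)$. The second shows that
\begin{equation}\label{degree}
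Y(v)\ \text{ is homogeneous of degree }\ \mu_1+\mu_2q+\cdots+\mu_nq^{n-1}\qquad(v\in M_\mu).
\end{equation}

Let $M^\circ$ be the dual space of $M$ with the action $(\sigma\varphi)(v)=\varphi(\rho(\sigma^T)v)$. Since $(\sigma f)(x)=f(\sigma^Tx)$, an element $F\in S\otimes M$ is a covariant exactly when the map $\varphi\mapsto\varphi(F)$ from $M^\circ$ to $S$ is $G$-linear. As $L(\lambda)^\circ\cong L(\lambda)$, we obtain
\begin{equation}\label{hom}
\Ccal(L(\lambda))\cong\Hom_G(L(\lambda),S),\qquad \Ccal_m(L(\lambda))\cong\Hom_G(L(\lambda),\Qcal_m(n)).
\end{equation}

We call $\mu_n$ the \emph{level} of a weight $\mu$, and write $M_j$ for the sum of the weight spaces of level $j$. Each $M_j$ is a polynomial representation of $\Mat_{n-1}$ through $A\mapsto A\oplus1$. The operator $\pi=\rho(\diag(1,\ldots,1,0))$ is the projection onto $M_0$. For a column $a$ of length $n-1$, put
\[
u(a)=\begin{pmatrix}I&a\\0&1\end{pmatrix},\qquad \rho(u(a))=\sum_{\alpha\in\mathbb N^{n-1}}a^\alpha E_\alpha.
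\]
Then $E_0$ is the identity and $E_\alpha$ lowers the level by $|\alpha|$. From $u(a)u(b)=u(a+b)$ we get
\begin{equation}\label{EE}
E_\alpha E_\beta=\prod_i\binom{\alpha_i+\beta_i}{\alpha_i}\,E_{\alpha+\beta}.
\end{equation}

Let $\U$ be the algebraic group of upper unitriangular matrices and let $\A\subset\U$ be the subgroup of the $u(a)$. A subscript $(q)$ denotes the scheme-theoretic kernel of the $q$-th power Frobenius map. Recall that all weights of $H^0(\lambda)$ are at most $\lambda$ in the dominance order, and that its $\U$-fixed space is the line of weight $\lambda$. The next lemma is a form of a standard fact about restricted weights, and we include its short proof.

\begin{lem}\label{restricted}
Suppose that $\lambda_i-\lambda_{i+1}<q$ for all $i<n$, and let $0\neq M\subset H^0(\lambda)$ be a subrepresentation. Then the fixed space of $\U_{(q)}$ in $M$ is $M_\lambda$, and the fixed space of $\A_{(q)}$ is contained in the level $M_{\lambda_n}$.
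\end{lem}

\begin{proof}
The fixed space $N$ of $\U_{(q)}$ is stable under the upper triangular group, which normalizes $\U_{(q)}$. Suppose $N\ne M_\lambda$. Let $\mu$ be maximal among the weights of $N$ other than $\lambda$, and let $0\ne v\in N_\mu$. Then $v$ is not fixed by $\U$, so it is moved by the root subgroup $t\mapsto I+te_{i,i+1}$ of some simple root $\alpha_i$. Write
\[
\rho(I+te_{i,i+1})v=\sum_{c\ge0}t^cv_c,\qquad v_c\in N_{\mu+c\alpha_i}.
\]
Since $v\in N$, we have $v_c=0$ for $0<c<q$. Hence $v_c\ne0$ for some $c\ge q$, and maximality gives $\mu=\lambda-c\alpha_i$. Transposing the entries $i$ and $i+1$ of $\mu$ yields the weight $\lambda+(c-\lambda_i+\lambda_{i+1})\alpha_i$ of $M$. It is strictly larger than $\lambda$, a contradiction.

The fixed space of $\A_{(q)}$ is stable under the algebraic group $\GL_{n-1}\times\GL_1$, so it is the sum of its levels. Each nonzero level contains a nonzero vector fixed by the unitriangular subgroup $\U'$ of $\GL_{n-1}$. This vector is fixed by $\U_{(q)}=\U'_{(q)}\ltimes\A_{(q)}$, and so it has weight $\lambda$.
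\end{proof}

\section{Indivisibility of $Y$}\label{indiv}

In this section, we study the lowest part of $Y(h)$ with respect to $x_n$. Throughout, $\lambda\in\Lambda$ satisfies $\lambda_n=0$, and $M$ is a nonzero subrepresentation of $H^0(\lambda)$.

\begin{lem}\label{key}
Let $z=(z_1,\ldots,z_{n-1})^T$ be algebraically independent over $\F_q$, and let $h\in\F_q(z_1^q,\ldots,z_{n-1}^q)\otimes M$. If $\pi\rho(u(z))h=0$, then $h=0$.
\end{lem}

\begin{proof}
After clearing denominators, we may assume that $h$ is a polynomial in the $z_i^q$. Put $w=\rho(u(z))h$ and $\Pi=\{0,\ldots,q-1\}^{n-1}$. Substitute $z+\varepsilon$ for $z$ in the equation $\pi w=0$, and work modulo $(\varepsilon_1^q,\ldots,\varepsilon_{n-1}^q)$. This substitution does not change $h$. Therefore $\pi\rho(u(\varepsilon))w=0$, which means that
\begin{equation}\label{piE}
\pi E_\alpha w=0\qquad\text{for all }\alpha\in\Pi.
\end{equation}

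Suppose $h\ne0$. Then $w\neq0$, because $u(z)$ is invertible. Choose $\alpha\in\Pi$ with $E_\alpha w\neq0$ and $|\alpha|$ maximal, and let $0\ne\beta\in\Pi$. If $\alpha+\beta\in\Pi$, then $E_\beta E_\alpha w=0$ by \eqref{EE} and maximality. If $\alpha+\beta\notin\Pi$, then some addition $\alpha_i+\beta_i$ has a carry in base $p$, so the coefficient in \eqref{EE} vanishes and again $E_\beta E_\alpha w=0$.

It follows that the coefficients of the polynomial $E_\alpha w$ are fixed by $\A_{(q)}$. By Lemma \ref{restricted} they lie in $M_0$. Thus $\pi E_\alpha w=E_\alpha w\ne0$, which contradicts \eqref{piE}.
\end{proof}

The lemma applies to $Y$ because the lowest part of a Dickson invariant is a $q$-th power. Indeed, putting $x_n=0$ in \eqref{fund} gives
\begin{equation}\label{frob}
Q_{n,0}|_{x_n=0}=0,\qquad Q_{n,i}|_{x_n=0}=Q_{n-1,i-1}^q\quad(1\le i\le n).
\end{equation}

\begin{prop}\label{nodiv}
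If $h\in\Dcal_n\otimes M$ is not divisible by $Q_{n,0}$, then $Y(h)$ is not divisible by $x_n$.
\end{prop}

\begin{proof}
For $n=1$ the module $M$ is trivial and the claim is clear, so let $n\ge2$. Put $x'=(x_1,\ldots,x_{n-1})^T$, and let $P$ be the invertible matrix $(x_i^{q^j})_{1\le i,j\le n-1}$ over $\F_q(x')$. Each $x_i$ with $i<n$ is a root of $V(x_1,\ldots,x_{n-1};X)$. By \eqref{fund} this says that
\[
x'=Pz,\qquad\text{where}\quad z_j=(-1)^{j-1}Q_{n-1,j}/Q_{n-1,0}\quad(1\le j\le n-1).
\]
The $z_j$ generate the fraction field of $\Dcal_{n-1}$, so they are algebraically independent. We now have the factorization
\[
\X|_{x_n=0}=\begin{pmatrix}x'&P\\0&0\end{pmatrix}
=\begin{pmatrix}P&0\\0&1\end{pmatrix}\diag(1,\ldots,1,0)\,u(z)\,\omega,
\]
where $\omega$ is the permutation matrix with $\omega e_1=e_n$ and $\omega e_{j+1}=e_j$.

Let $\bar h=h|_{x_n=0}$. By \eqref{frob}, restriction to $x_n=0$ embeds $\Dcal_n/(Q_{n,0})$ in $\F_q(z_1^q,\ldots,z_{n-1}^q)$. So $\rho(\omega)\bar h$ is a nonzero element of $\F_q(z_1^q,\ldots,z_{n-1}^q)\otimes M$. Lemma \ref{key} now shows that
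\[
Y(h)|_{x_n=0}=\rho(P\oplus1)\,\pi\rho(u(z))\,\rho(\omega)\bar h\neq0.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

In this section, $\lambda\in\Lambda$ is arbitrary and $M\ne0$. Put $c=\lambda_n$, so that $0\le c\le q-2$. Then $\rho=\det^c\otimes\rho'$, where $\rho'$ is a subrepresentation of $H^0(\lambda_1-c,\ldots,\lambda_n-c)$. The results of \S\ref{indiv} apply to $\rho'$.

\begin{proof}[Proof of injectivity]
The matrix $\X$ is invertible over $S[\Delta^{-1}]$, and hence so is $\rho(\X)$.
\end{proof}

\begin{proof}[Proof of surjectivity]
Let $F\in\Ccal(M)$ and put $f=\rho(\X)^{-1}F\in S[\Delta^{-1}]\otimes M$. For $\sigma\in G$,
\[
f(\sigma x)=\rho(\sigma\X)^{-1}\rho(\sigma)F(x)=f(x).
\]
So the coordinates of $f$ are invariant, and $f\in\Dcal_n[Q_{n,0}^{-1}]\otimes M$.

Suppose that $f\notin\Dcal_n\otimes M$. Then $f=Q_{n,0}^{-e}h$, where $e\ge1$ and $h\in\Dcal_n\otimes M$ is not divisible by $Q_{n,0}$. This gives
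\[
F=\Delta^{\,c-(q-1)e}\,\rho'(\X)h.
\]
The exponent of $\Delta$ is negative and $x_n$ divides $\Delta$. By Proposition \ref{nodiv}, $x_n$ does not divide $\rho'(\X)h$. Hence $F$ has a pole along $x_n=0$, which is impossible. We conclude that $f\in\Dcal_n\otimes M$ and $F=Y(f)$.
\end{proof}

\section{The operator $\delta$}\label{opdelta}

In this section, we prove that $\Bcal_m(M)$ is a linearly independent subset of $\Ccal_m(M)$. We use two results of Ha, Hai and Nghia. In both, $g\in\Dcal_k$ and $k\le n$.

\begin{itemize}
\item[(P)] \cite[Proposition 3.1]{HHN} Let $\eta$ be a symmetric polynomial in $n-k$ variables which is $\F_q$-linear in each variable and divisible by their product. Then
\[
\sum_{|J|=k}\frac{g(x_J)\,\eta(x_{J^c})}{\prod_{i\notin J}V(x_J;x_i)}
\]
is a polynomial.
\item[(I)] \cite[Proposition 8.1]{HHN} The image of the polynomial $\delta_{k+1;m}^{n-k}(g)$ in $\Qcal_m(n)$ is $G$-invariant.
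\end{itemize}

By (I), the family $\Bcal_m(M)$ lies in $\Ccal_m(M)$. The element $r_{k,i}$ of \eqref{rem} has degree $q^m-q^i$. At a common zero of the $r_{k,i}$, the polynomial \eqref{fund} divides $X^{q^m}$, so all $Q_{k,i}$ with $i<k$ vanish. The $r_{k,i}$ therefore form a regular sequence in $\Dcal_k$, and
\begin{equation}\label{Gamma}
\sum_{g\in\Gamma_k}t^{\deg g}=\bmt{m\\k}_{q,t}.
\end{equation}
In particular, $|\Gamma_k|$ is the number of $k$-dimensional subspaces of $\F_q^m$.

The weights of a small representation have all entries at most $q-2$. This has the following consequence.

\begin{lem}\label{split}
If $M$ is small, then $Y\colon\Dcal_n\otimes M\to S\otimes M$ is a split injection of $\Dcal_n$-modules.
\end{lem}

\begin{proof}
Let $\mathfrak a_n$ be the ideal generated by the $x_i^{q^{n-i}(q-1)}$, $1\le i\le n$. All exponents in a Dickson invariant are multiples of $q-1$, so the equalities \eqref{frob} hold as congruences modulo $x_n^{q-1}$. By induction, $\mathfrak a_n$ contains $Q_{n,0},\ldots,Q_{n,n-1}$. Since $S\otimes M$ is a graded free $\Dcal_n$-module, it is enough to show that $v\mapsto\rho(\X)v$ is injective from $M$ to $(S/\mathfrak a_n)\otimes M$.

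Reverse the order of the columns of $\X$. The resulting matrix $T=(x_i^{q^{n-j}})$ is upper triangular modulo $\mathfrak a_n$. Let $v\ne0$, and let $\mu$ be a minimal weight with $v_\mu\ne0$. Modulo $\mathfrak a_n$, the component of weight $\mu$ in $\rho(T)v$ is
\[
\prod_ix_i^{q^{n-i}\mu_i}\cdot v_\mu.
\]
This is nonzero because $\mu_i\le q-2$ for all $i$.
\end{proof}

The next lemma shows that the iterates of $\delta$ behave triangularly with respect to $k$. Fix $K\le\min(m,n)$. Let $\mathfrak r\subset S$ be the ideal generated by the $r_{K,i}(x_1,\ldots,x_K)$, and put
\[
V_K(X)=V(x_1,\ldots,x_K;X),\qquad \phi(X)=X^{q^m}-\sum_{i<K}r_{K,i}X^{q^i},\qquad W(X)=\phi(X)/V_K(X).
\]
By \eqref{rem}, $W$ is a monic polynomial over $\Dcal_K$.

\begin{lem}\label{triang}
Let $g\in\Dcal_k$ with $k\le K$. Modulo $\mathfrak r$,
\[
\delta_{k+1;m}^{n-k}(g)\equiv
\begin{cases}
0&\text{if }k<K,\\
g(x_1,\ldots,x_K)\prod_{i>K}W(x_i)&\text{if }k=K.
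\end{cases}
\]
\end{lem}

\begin{proof}
In \eqref{delta}, replace each $x_i^{q^m}$ by $x_i^{q^m}-\sum_{j<K}b_jx_i^{q^j}$, where the $b_j$ are new variables. The coefficient of each monomial in the $b_j$ is a sum of the kind considered in (P). So the new expression is a polynomial in $x$ and $b$, and it equals $\delta_{k+1;m}^{n-k}(g)$ at $b=0$. Substituting $b_j=r_{K,j}$, we find
\[
\delta_{k+1;m}^{n-k}(g)\equiv\sum_{|J|=k}g(x_J)\prod_{i\notin J}\frac{\phi(x_i)}{V(x_J;x_i)}\pmod{\mathfrak r},
\]
where the sum on the right is a polynomial, computed in $\F_q(x_1,\ldots,x_n)$. Now $\phi(x_i)=0$ for $i\le K$, so only the sets $J$ containing $\{1,\ldots,K\}$ contribute. There is no such set if $k<K$, and exactly one if $k=K$.
\end{proof}

\begin{prop}\label{indep}
If $M$ is small, then $\Bcal_m(M)$ is linearly independent.
\end{prop}

\begin{proof}
Suppose there is a nontrivial relation, and let $K$ be the largest value of $k$ that occurs in it. Write the part with $k=K$ as $\sum_v\delta_{K+1;m}^{n-K}(g_v)Y(v)$. Here $v$ runs over the basis of $M^{[K]}$, and the $g_v$ lie in the span of $\Gamma_K$ and are not all zero.

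Put $R=\F_q[x_1,\ldots,x_K]/(r_{K,0},\ldots,r_{K,K-1})$. In $R$ we have $x_i^{q^m}=0$ for $i\le K$, so the ring
\[
\bar S=R[x_{K+1},\ldots,x_n]/(x_{K+1}^{q^m},\ldots,x_n^{q^m})
\]
is a quotient of $\Qcal_m(n)$. By Lemma \ref{triang}, the relation becomes
\[
\prod_{i>K}W(x_i)\cdot\sum_vg_vY(v)=0\quad\text{in }\bar S\otimes M.
\]
Over $R$ we have $X^{q^m}=W(X)V_K(X)$ with both factors monic. Multiplication by $W$ is thus a split injection $R[X]/(V_K)\to R[X]/(X^{q^m})$ of $R$-modules. Taking tensor products over $R$, we see that the annihilator of $\prod_{i>K}W(x_i)$ in $\bar S$ is generated by the $V_K(x_i)$, $i>K$. These generators vanish when $x_{K+1}=\cdots=x_n=0$. Making this substitution gives
\[
\sum_vg_v\,\rho(\X_K\oplus0)v=0\quad\text{in }R\otimes M^{[K]}.
\]
Finally, $M^{[K]}$ is a small representation of $\Mat_K$ through $A\mapsto A\oplus0$. By Lemma \ref{split} in rank $K$, each $g_v$ lies in the ideal $(r_{K,0},\ldots,r_{K,K-1})$ of $\Dcal_K$. Hence each $g_v$ is zero, a contradiction.
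\end{proof}

\section{Proof of Theorem \ref{trunc}}\label{prooftrunc}

In this section, we compute the dimension of $\Ccal_m(M)$ for small $M$. We first treat the upper triangular group $\B_n\subset G$. Let $b_{m,n}(M)$ be the dimension of the space of $\B_n$-covariants in $\Qcal_m(n)\otimes M$. The following is a version with coefficients of the lowest part argument in \cite[\S5]{HHN}. We put $[m]_q=(q^m-1)/(q-1)$.

\begin{lem}\label{lowest}
If $M$ is small and $m,n\ge1$, then
\[
b_{m,n}(M)\le b_{m,n-1}(M_0)+[m]_q\sum_jb_{m-1,n-1}(M_j).
\]
\end{lem}

\begin{proof}
Let $F$ be a $\B_n$-covariant. The levels of $M$ are at most $q-2$, so covariance under $\diag(1,\ldots,1,\F_q^\times)$ gives
\[
F=\sum_{i,j}x_n^{(q-1)i+j}F_{i,j}(x'),\qquad F_{i,j}\in\Qcal_m(n-1)\otimes M_j.
\]
Here $x'=(x_1,\ldots,x_{n-1})^T$, and either $0\le i<[m]_q$ and $0\le j<q-q/p$, or $(i,j)=([m]_q,0)$. Each $F_{i,j}$ is a $\B_{n-1}$-covariant. Order the pairs by increasing $i$ and, for equal $i$, by decreasing $j$. Let $F_{i,j}$ be the first nonzero coefficient.

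We claim that if $i<[m]_q$, then all exponents in $F_{i,j}$ are divisible by $q$. Put $a=(q-1)i+j$, and take the component of level $j$ in the identity
\[
F(x'+x_ne_l,x_n)=\rho(u(e_l))F(x',x_n)\qquad(l<n).
\]
The levels $j'>j$ contribute only through the $F_{i',j'}$ with $i'>i$, and these terms are divisible by $x_n^{a+q}$. For $i'>i$, the difference
\[
x_n^{(q-1)i'+j}\bigl(F_{i',j}(x'+x_ne_l)-F_{i',j}(x')\bigr)
\]
is also divisible by $x_n^{a+q}$. Hence, in $\Qcal_m(n)\otimes M_j$,
\[
x_n^a\bigl(F_{i,j}(x'+x_ne_l)-F_{i,j}(x')\bigr)\equiv0\pmod{x_n^{a+q}}.
\]
Since $(q-1)i\le q^m-q$ and $j<q-q/p$, we have $a+q/p<q^m$. We may therefore compare the coefficients of $x_n^{a+s}$ for $s=1,p,\ldots,q/p$. Every exponent $e$ of $x_l$ in $F_{i,j}$ satisfies $\binom es\equiv0\pmod p$ for these $s$. By Lucas' theorem $q$ divides $e$, and the claim follows.

Thus $F_{i,j}=H(x_1^q,\ldots,x_{n-1}^q)$ for a unique $H\in\Qcal_{m-1}(n-1)\otimes M_j$, which is again a $\B_{n-1}$-covariant. Now filter the space of $\B_n$-covariants by the position of the first nonzero coefficient. The quotient at $(i,j)$ has dimension at most $b_{m-1,n-1}(M_j)$ if $i<[m]_q$, and at most $b_{m,n-1}(M_0)$ if $i=[m]_q$.
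\end{proof}

Following \cite{Kuhn87} and \cite[\S6]{LRS}, we compare $\Qcal_m(n)$ with a permutation module. For an $m$-dimensional $\F_q$-space $E$ and a subgroup $H\le G$, put
\[
c_m(H,M)=\sum_{\xi\in E^n/H}\dim M^{H_\xi},
\]
where $H_\xi$ is the stabilizer of $\xi$.

\begin{lem}\label{orbits}
If $M$ is small, then $b_{m,n}(M)\le c_m(\B_n,M)$ and $c_m(G,M)=|\Bcal_m(M)|$.
\end{lem}

\begin{proof}
For $m=0$ or $n=0$, both $b_{m,n}(M)$ and $c_m(\B_n,M)$ equal $\dim M^{\B_n}$. Let $m,n\ge1$, and write $\xi=(\xi',\xi_n)$.

If $\xi_n=0$, the stabilizer of $\xi$ in $\B_n$ is generated by the $u(a)$, the matrices $\diag(1,\ldots,1,t)$, and the stabilizer of $\xi'$ in $\B_{n-1}$. The first two families have fixed space $M_0$. So these orbits contribute $c_m(\B_{n-1},M_0)$.

If $\xi_n\neq0$, there are $[m]_q$ choices for the line $\F_q\xi_n$. For each line fix a generator $\xi_n$ and a complement $E'$ in $E$. Every orbit belonging to this line meets $(E')^{n-1}\times\{\xi_n\}$ in a single $\B_{n-1}$-orbit, and the stabilizers of such points lie in $\B_{n-1}$. It follows that
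\[
c_m(\B_n,M)=c_m(\B_{n-1},M_0)+[m]_q\sum_jc_{m-1}(\B_{n-1},M_j).
\]
Each $M_j$ is small, so the inequality follows from Lemma \ref{lowest} by induction on $n$.

The $G$-orbits on $E^n$ correspond to the subspaces of $E$ of dimension $k\le n$, by taking the span of the coordinates. Such an orbit contains a point whose stabilizer is the group $H_k$ fixing $e_1,\ldots,e_k$. Put $\epsilon_k=\diag(1^k,0^{n-k})$. The image of $\rho(\epsilon_k)$ is $M^{[k]}$, and $\sigma\epsilon_k=\epsilon_k$ for $\sigma\in H_k$. Hence $M^{[k]}\subset M^{H_k}$. The diagonal matrices in $H_k$ give the reverse inclusion, since all weight entries are at most $q-2$. By \eqref{Gamma},
\[
c_m(G,M)=\sum_{k=0}^{\min(m,n)}|\Gamma_k|\dim M^{[k]}=|\Bcal_m(M)|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{trunc}]
Filter $\mathcal R=S/(x_1^{q^m}-x_1,\ldots,x_n^{q^m}-x_n)$ by degree. The associated graded $G$-module is $\Qcal_m(n)$. After extension of scalars, $\mathcal R$ is the ring of functions on $\F_{q^m}^n$. So for $H\le G$, the space of $H$-covariants in $\mathcal R\otimes M$ has dimension $c_m(H,M)$. Their top degree parts span a space of $H$-covariants in $\Qcal_m(n)\otimes M$ of the same dimension.

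By Lemma \ref{orbits}, for $H=\B_n$ this space contains all the $\B_n$-covariants. In particular, a homogeneous $F\in\Ccal_m(M)$ is the top degree part of a $\B_n$-covariant $\tilde F\in\mathcal R\otimes M$. The index $[G:\B_n]$ is congruent to $1$ modulo $p$, so
\[
\sum_{\sigma\in G/\B_n}\rho(\sigma)\tilde F(\sigma^{-1}x)
\]
is a $G$-covariant with top degree part $F$. Therefore $\dim\Ccal_m(M)=c_m(G,M)=|\Bcal_m(M)|$. Together with Proposition \ref{indep}, this proves the theorem.
\end{proof}

\section{The Hilbert series}\label{Hilbert}

In this section, we read off the corollaries from the two bases.

\begin{proof}[Proof of Corollary \ref{socle}]
The simple modules are absolutely simple, so evaluation gives an isomorphism of $\Dcal_n$-modules
\[
\bigoplus_{\lambda\in\Lambda}L(\lambda)\otimes\Hom_G(L(\lambda),S)\longrightarrow\mathrm{soc}\,S.
\]
By Theorem \ref{main} and \eqref{hom}, the summand indexed by $\lambda$ is free. Its basis is sent to the polynomials $\varphi(\rho(\X)v)$, where $v$ and $\varphi$ run over bases of $L(\lambda)$ and of its dual. The series follows from \eqref{degree} and the degrees of the Dickson invariants.
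\end{proof}

\begin{rmk}
Taking $M=H^0(\lambda)$ shows that the maps from the Weyl module of highest weight $\lambda\in\Lambda$ to $S$ are counted by the same formula, with $s_\lambda$ in place of $\chi_\lambda$.

The theorem also gives the socle for $\SL_n(\F_q)$. If $\lambda_n=0$, then $\Hom_{\SL_n(\F_q)}(L(\lambda),S)$ is the sum of the spaces $\Hom_G(L(\lambda)\otimes\det^c,S)$ for $0\le c\le q-2$. Hence it is free over $\F_q[\Delta,Q_{n,1},\ldots,Q_{n,n-1}]$ on the same generators $Y(v)$.
\end{rmk}

\begin{proof}[Proof of Corollary \ref{head}]
All weights of $L(\lambda)$ have entries at most $\lambda_1$, so $L(\lambda)$ is small. The operator $\delta_{k+1;m}^{n-k}$ raises degrees by $(n-k)(q^m-q^k)$. The first formula now follows from Theorem \ref{trunc}, \eqref{degree}, \eqref{hom} and \eqref{Gamma}.

For the second we argue as in \cite[\S3]{LRS}. Put $N=n(q^m-1)$. Multiplication gives a perfect $G$-invariant pairing between the components of $\Qcal_m(n)$ of degrees $d$ and $N-d$. Hence, for $d<q^m$,
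\[
\Hom_G(S_d,L(\lambda)^*)\cong\Hom_G(L(\lambda),\Qcal_m(n)_{N-d}).
\]
In the first formula, replace $t$ by $t^{-1}$ and multiply by $t^N$. Since $\bmt{m\\k}_{q,t^{-1}}=t^{-k(q^m-q^k)}\bmt{m\\k}_{q,t}$, the $k$-th summand becomes
\[
t^{n(q^k-1)}\bmt{m\\k}_{q,t}\chi_\lambda(t^{-1},\ldots,t^{-q^{k-1}},0,\ldots,0).
\]
Letting $m\to\infty$ gives the result.
\end{proof}

\section{Questions}\label{questions}

Theorem \ref{main} says that all simple submodules of $S$ come from the Moore matrix and the Dickson algebra. For the truncated algebras the picture is incomplete.

\begin{example}
Let $q=p$, $n\ge3$ and $\lambda=(p-1,1,0,\ldots,0)\in\Lambda$. The component of degree $p$ of $\Qcal_1(n)$ contains the highest weight vector $x_1^{p-1}x_2$, and it is the simple module $L(\lambda)$. On the other hand, no weight of $L(\lambda)$ has the form $(a,0,\ldots,0)$. So the right hand side of the first formula in Corollary \ref{head} is zero for $m=1$. The condition $\lambda_1<p-1$ therefore cannot be relaxed to $\lambda_1\le p-1$.
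\end{example}

The proof of Proposition \ref{indep} uses only that the weight entries are at most $q-2$. The stronger bound $q-q/p$ enters through the Borel subgroup, in Lemma \ref{lowest}.

\begin{question}
When $q$ is not prime, is $\Bcal_m(M)$ a basis of $\Ccal_m(M)$ whenever all weight entries of $M$ are at most $q-2$?
\end{question}

\begin{question}
For $\lambda_1\ge q-1$, which covariants must be added to the products $\delta_{k+1;m}^{n-k}(g)Y(v)$ in order to span $\Ccal_m(L(\lambda))$?
\end{question}

Answers to both questions would complete the list of simple quotients of $S$.

\end{document}
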